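\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Nonnorms of arbitrary extensions]{Diophantine definability of nonnorms of arbitrary extensions of global fields and $p$-adic function fields}
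\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the pairs $(x,f)$, where $f$ is monic and separable of degree $n$ and $x$ is not a norm of $K[T]/(f)$, form a diophantine set whenever $K$ is a global field with $\ch(K)\nmid n$ or the function field of a curve over a $p$-adic field. Nothing is assumed about the Galois group of $f$ or about roots of unity, and one polynomial with parameters serves for all these global fields. We use arithmetic duality and ultraproducts in place of the Hasse norm theorem. We also prove that the result for function fields is sharp: over a finitely generated extension of a local field of characteristic $0$, the nonnorms are diophantine in every degree if and only if the transcendence degree is at most $1$.
\end{abstract}
\maketitle

\section{Introduction}

A set is diophantine when membership in it can be certified by a solution of a polynomial equation.

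\begin{defn}
Let $K$ be a field. A set $D\subseteq K^r$ is \emph{diophantine over $K$} if, for some $s$ and some polynomial $F$ over $K$,
\[
D=\{\vec y\in K^r: F(\vec y,\vec w)=0\text{ for some }\vec w\in K^s\}.
\]
\end{defn}

If $K$ is not algebraically closed, these are the sets defined by existential formulas with parameters. Powers and norms are visibly diophantine. Over global fields, reciprocity laws show that their complements often are as well. Poonen \cite{Poo09b} proves this for squares, and Colliot-Th\'el\`ene and Van Geel \cite{CTVG} for $n$th powers in number fields. Dittmann \cite{Dit} shows that irreducibility of polynomials is diophantine. Nonnorms of quadratic extensions are treated by Koenigsmann \cite{Koe} over $\QQ$, and by Eisentr\"ager and Morrison \cite{EM} over global fields of characteristic not $2$. Morrison \cite{Mor} proves that
\begin{equation}\label{eq:kummer}
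\{(x,y)\in K^\times\times K^\times: x\text{ is not a norm of }K(\sqrt[n]{y})\}
\end{equation}
is diophantine when $n$ is square-free and the global field $K$ contains a primitive $n$th root of unity. Hu \cite{Hu} proves that nonsplitting of central simple algebras is diophantine over every global field, which covers cyclic extensions of any degree. These results on norms depend on the Hasse principle, which fails for general extensions.

Recently Bhargava and Burungale proved that every recursively enumerable set is diophantine over $\QQ$, over totally real fields, and, assuming the $abc$ conjecture, over all number fields \cite{BB1,BB2}. For global function fields see Pasten and Vidaux \cite{PV}. Such theorems settle questions like ours for one field at a time. Their equations depend on the field, and they do not apply to uncountable fields such as $\QQ_p(t)$.

For $\vec a\in K^n$, set $f_{\vec a}:=T^n+a_1T^{n-1}+\cdots+a_n$, and define
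\[
D_n(K):=\{(x,\vec a)\in K^\times\times K^n: f_{\vec a}\text{ is separable and $x$ is not a norm of }K[T]/(f_{\vec a})\}.
\]
If $K$ is infinite, every \'etale $K$-algebra of degree $n$ occurs here. By a \emph{$p$-adic function field} we mean the function field of a curve over a finite extension of $\QQ_p$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}[(a)]
\item There is a polynomial $F_n$ with integer coefficients, depending only on $n$, such that every global field $K$ with $\ch(K)\nmid n$ contains a tuple $\vec c$ for which
\[
D_n(K)=\{(x,\vec a): F_n(\vec c,x,\vec a,\vec w)=0\text{ for some tuple $\vec w$ in }K\}.
\]
\item If $K$ is a $p$-adic function field, then $D_n(K)$ is diophantine over $K$. Here $p$ may divide $n$.
\end{enumerate}
\end{thm}

If $K$ contains a primitive $n$th root of unity, then $K[T]/(T^n-y)$ and $K(\sqrt[n]{y})$ have the same norms. So Theorem~\ref{thm:main} applies to the set \eqref{eq:kummer}, for every $n$. The point of (a) is the uniformity in $K$. Parameters cannot be avoided, since an existential formula stays true over a splitting field of $f_{\vec a}$. The uniformity also lets us pass to infinite extensions.

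\begin{cor}\label{cor:infinite}
Let $K_0$ be a global field with $\ch(K_0)\nmid n$. Let $K/K_0$ be a Galois extension all of whose finite subextensions have degree prime to $n$. Then $D_n(K)$ is diophantine over $K$.
\end{cor}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. By compactness, it is enough to show that a nonnorm cannot become a norm under an embedding $K^*\subseteq K^{**}$ of ultraproducts. Duality attaches to each nonnorm an obstruction coming from a reciprocity law. This obstruction involves all primes at once, so we must understand every prime of $K^{**}$. We show that there are three kinds. A prime either inherits local solvability from the primes of $K^*$, or kills all Brauer classes of finite extensions of $K^*$, or induces the trivial valuation on $K^*$. In each case the local term of the obstruction can be computed.

Finally, we determine how far (b) extends.

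\begin{thm}\label{thm:sharp}
Let $K$ be a finitely generated extension of a local field $k$ of characteristic $0$.
\begin{enumerate}[(a)]
\item If $\operatorname{trdeg}(K/k)\leq1$, then $D_n(K)$ is diophantine over $K$ for every $n$.
\item If $\operatorname{trdeg}(K/k)\geq2$, then $D_3(K)$ is not diophantine over $K$. Indeed, no diophantine set agrees with $D_3(K)$ on the pairs $(x,\vec a)$ with $f_{\vec a}$ irreducible.
\end{enumerate}
\end{thm}

The extensions used for (b) are not Galois, and we do not decide the cyclic case over those fields. We also do not treat the case $\ch(K)\mid n$, and our proof gives no bound on the size of $F_n$.

Several of our tools come from earlier work. Bounding elements by means of a nonsplit algebra, and isolating a prime with two algebras, are ideas of \cite{Eis,Poo09a}. The perturbation of splitting polynomials follows \cite{Eis,Dit}, and our base pairs are close to the ramification matching of \cite{Hu}. Embeddings of nonstandard global fields are considered in \cite{Koe,Dit}. Existential definitions of valuations on function fields over local fields are given in \cite{BDD,Daa}. The argument of Lemma~\ref{lem:open} is used by Koll\'ar \cite{Kol}. Classes which are algebraic on a dense set of fibres but not on the very general one are familiar from Noether--Lefschetz theory; see for example \cite{HPT}.

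\section{Duality, the Brauer Group, and Ultraproducts}

In this section $K$ is a global field with $\ch(K)\nmid n$ or a $p$-adic function field. Set $d:=2$ in the first case and $d:=3$ in the second. The primes of a global field include the infinite ones. If $K$ is a $p$-adic function field, $k$ denotes its full field of constants. Its \emph{primes} are the closed points of its smooth projective curve, and we call all of them finite. Thus $K_\pp\simeq\kappa((t))$ with $\kappa/k$ finite.

\subsection{Duality}
Let $m\geq2$ be an integer invertible in $K$. For a ring $F$ in which $m$ is invertible, consider the \'etale cohomology groups
\[
\XX(F):=H^{d-1}(F,\mu_m^{\otimes(d-2)}),\qquad \BB(F):=H^{d}(F,\mu_m^{\otimes(d-1)}).
\]
The cup product gives a pairing $\XX(F)\times F^\times\to\BB(F)$. For a field $F$, we have $\BB(F)=\Br(F)[m]$ if $d=2$ and $\XX(F)=\Br(F)[m]$ if $d=3$.

\begin{thm}\label{thm:facts}\leavevmode
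\begin{enumerate}
\item There are injections $\inv_\pp:\BB(K_\pp)\to\ZZ/m$, bijective for finite $\pp$ and compatible with corestriction. They make the finite groups $\XX(K_\pp)$ and $K_\pp^\times/K_\pp^{\times m}$ dual to each other. For all but finitely many $\pp$, the annihilator of the units is the unramified subgroup.
\item The sequence $\BB(K)\to\bigoplus_\pp\BB(K_\pp)\to\ZZ/m$ is exact, the last map being $\sum\inv_\pp$.
\item An element $(\xi_\pp)$ of the restricted product $\prod'_\pp\XX(K_\pp)$ comes from $\XX(K)$ if $\sum_\pp\inv_\pp(\xi_\pp\cup y)=0$ for all $y\in K^\times$.
\item The map $\Br(K)\to\prod_\pp\Br(K_\pp)$ is injective.
\item Over any finite extension of $K$, of $K_\pp$, or of $\QQ_p$, the index of a Brauer class divides the square of its period.
\end{enumerate}
\end{thm}
\begin{proof}
For global and local fields this is class field theory; see \cite[Chapters VII--IX]{NSW}. For $p$-adic function fields, (1)--(3) are local duality and the Poitou--Tate sequence for finite modules \cite[Section 2]{HSS}. Part (4) is due to Lichtenbaum \cite{Lic}, and (5) to Saltman \cite{Sal} away from $p$ and to Parimala and Suresh \cite{PS} at $p$. Over $\kappa((t))$, part (5) holds because each class is the sum of a class from $\kappa$ and a cyclic class $\chi\cup t$.
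\end{proof}

\begin{lem}\label{lem:symbols}
Let $K$ be a $p$-adic function field and $K':=K(\mu_m)$. Every element of $\BB(K)$ has the form $\cores_{K'/K}\sum_{j=1}^m\alpha_j\cup y_j$ with $\alpha_j\in\Br(K')[m]$ and $y_j\in K'^\times$.
\end{lem}
\begin{proof}
As $K$ has cohomological dimension $3$, corestriction is surjective on $H^3$, and $\BB(K')/\ell\simeq H^3(K',\mu_\ell^{\otimes3})$ for each prime $\ell\mid m$. Suresh \cite{Sur} proves that every element of the latter group is a symbol, including when $\ell=p$. So if $\ell^e$ exactly divides $m$, each $\ell$-primary element of $\BB(K')$ is a sum of $e$ symbols.
\end{proof}

\begin{lem}\label{lem:m}
There is a multiple $m$ of $n$ such that every $y\in K^\times$ which is an $m$th power in all $K_\pp$ is an $n$th power in $K$. If $K$ is global, we may take $m=n^2$.
\end{lem}
\begin{proof}
If $K$ is global, the Grunwald--Wang theorem says that $y$ is an $m$th power when $m$ is odd and an $(m/2)$th power when $m$ is even.

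In the $p$-adic case, fix a prime and let $\kappa$ be its residue field. The Picard group of the curve and the group $\kappa^\times/k^\times$ have finite torsion subgroups, because these lie in compact abelian $p$-adic Lie groups. Let $e$ and $e'$ be their exponents and set $m:=nee'$. Write $\operatorname{div}(y)=mZ$. Then $eZ$ is principal, so $y=cg^{ne'}$ with $g\in K^\times$ and $c\in k^\times$. Now $c=u^{ne'}$ for some $u\in\kappa$, and $u^{e'}\in k$.
\end{proof}

From now on $m$ is as in Lemma~\ref{lem:m}, with $m=n^2$ for global fields. The next proposition replaces the Hasse norm theorem.

\begin{prop}\label{prop:obstruction}
Let $L$ be an \'etale $K$-algebra of degree $n$, and suppose $x\in K^\times$ is not a norm of $L$. Then there are $(\xi_\pp)\in\prod'_\pp\XX(K_\pp)$ and $\Xi\in\XX(L)$ such that $\xi_\pp=\Xi$ in $\XX(L\otimes K_\pp)$ for all $\pp$, and $\sum_\pp\inv_\pp(\xi_\pp\cup x)\neq0$.
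\end{prop}
\begin{proof}
Let $P$ be the restricted product of the groups $K_\pp^\times/K_\pp^{\times m}$. By Theorem~\ref{thm:facts}(1), its Pontryagin dual is $\prod'\XX(K_\pp)$. Only finitely many classes in $K^\times/K^{\times m}$ have all their valuations divisible by $m$. Thus the image of $K^\times$ in $P$ is discrete, and the image of $N_{L/K}(L^\times)$ is closed. The latter does not contain $x$, by Lemma~\ref{lem:m} and because $n$th powers are norms. So some character $(\xi_\pp)$ of $P$ kills $N_{L/K}(L^\times)$ but not $x$. By the projection formula, its restriction to $L$ is orthogonal to $L^\times$. Now apply Theorem~\ref{thm:facts}(3) to each factor of $L$.
\end{proof}

Our parameters will be the following objects.

\begin{defn}\label{def:base}
Let $\omega,\omega'\in\BB(K)$, and let $\Sigma$ be the set of primes at which both are nonzero. We call $(\omega,\omega')$ a \emph{base pair} if
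\begin{enumerate}[(i)]
\item $\omega=\omega'$ in $\BB(K_\pp)$ for all $\pp\in\Sigma$;
\item $\sum_{\pp\in\Sigma}\inv_\pp(\omega)$ generates $\ZZ/m$;
\item if $K$ is a number field, $\omega$ is nonzero at every prime dividing $m$.
\end{enumerate}
\end{defn}

Base pairs exist by Theorem~\ref{thm:facts}(2). Choose distinct finite primes $\pp_0,\pp_1,\pp_2$ not dividing $m$. Give $\omega$ invariant $1$ at $\pp_0$ and at the primes dividing $m$, and correct the sum at $\pp_1$. Give $\omega'$ invariants $1$ and $-1$ at $\pp_0$ and $\pp_2$. Let all other invariants be $0$.

\subsection{Ultraproducts}
We use \L o\'s's theorem freely, and ``almost all'' refers to the ultrafilter. We begin with a form of the \L o\'s--Tarski preservation theorem.

\begin{lem}\label{lem:compact}
Let $\mathcal C$ be a class of fields equipped with countably many constants. Suppose that no existential formula in these constants defines $D_n$ in every member of $\mathcal C$. Then there are
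\begin{itemize}
\item an ultraproduct $K^*=\prod_{i\in\NN}K_i/\UU$ of members of $\mathcal C$, with $\UU$ nonprincipal,
\item points $(x_i,\vec a_i)\in D_n(K_i)$, defining a point $(x,\vec a)$ over $K^*$, and
\item an ultraproduct $K^{**}$ of members of $\mathcal C$, with an embedding $K^*\to K^{**}$ respecting the constants,
\end{itemize}
such that $x$ is a norm of $K^{**}[T]/(f_{\vec a})$.
\end{lem}
\begin{proof}
Let $\varphi_1,\varphi_2,\ldots$ be the existential formulas which define a subset of $D_n$ in every member of $\mathcal C$. By hypothesis there are $K_i$ and $(x_i,\vec a_i)\in D_n(K_i)$ satisfying none of $\varphi_1,\ldots,\varphi_i$. Then $(x,\vec a)$ satisfies no $\varphi_j$. Hence each finite part of the quantifier-free diagram of $K^*$ can be realized in a member of $\mathcal C$ in such a way that $(x,\vec a)$ is sent outside $D_n$. An ultraproduct of these realizations gives the embedding into $K^{**}$. Since $x$ and the discriminant of $f_{\vec a}$ remain nonzero, $x$ becomes a norm.
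\end{proof}

Let $F=\prod F_i/\UU$ be any ultraproduct of fields in which $m$ is invertible. A finite Galois extension of $F$ is an ultraproduct of Galois extensions of the $F_i$ with the same group. So a finite Galois module $M$ over $F$ determines modules $M_i$ for almost all $i$, and likewise for cocycles. We obtain maps
\begin{equation}\label{eq:compare}
H^q(F,M)\longrightarrow\textstyle\prod H^q(F_i,M_i)/\UU
\end{equation}
which commute with connecting maps, cup products, restriction and corestriction.

\begin{lem}\label{lem:compare}
Suppose the $F_i$ are among the fields in Theorem~\ref{thm:facts}(5), and $mM=0$. Then \eqref{eq:compare} is bijective for $q\leq2$ and injective for $q=3$.
\end{lem}
\begin{proof}
This is clear for $q=0$. Assume bijectivity in degree $q-1$ for all $M$. A class $\alpha\in H^q(F,M)$ dies over a finite separable extension $F'$. Embedding $M$ in the module $I$ induced from $F'$, we see that $\alpha$ is the boundary of some $\alpha'\in H^{q-1}(F,I/M)$. If $\alpha$ is in the kernel of \eqref{eq:compare}, then almost all $\alpha'_i$ lift to $H^{q-1}(F_i,I_i)$. By induction $\alpha'$ lifts to $H^{q-1}(F,I)$, so $\alpha=0$.

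Now let $q\in\{1,2\}$ and $\alpha_i\in H^q(F_i,M_i)$. Over an extension of bounded degree, $M_i$ is a sum of modules $\mu_e$ with $e\mid m$. By Kummer theory and the bound on the index, the $\alpha_i$ die over separable extensions $F_i'$ of bounded degree. Let $I$ be induced from $\prod F_i'/\UU$. Then the $\alpha_i$ are boundaries of classes in $H^{q-1}(F_i,I_i/M_i)$, and surjectivity follows by induction.
\end{proof}

\section{Controlling Primes with Central Simple Algebras}\label{sec:control}

We consider two classes $\mathcal C$. In the \emph{global case}, $\mathcal C$ consists of all global fields of characteristic not dividing $n$, each equipped with a base pair. The constants are structure constants of central simple algebras of degree $m$ representing $\omega$ and $\omega'$; such algebras exist because period equals index. In the \emph{$p$-adic case}, $\mathcal C$ consists of one $p$-adic function field $K$ with a base pair. The constants are the elements of a countable subfield over which $\omega$ and $\omega'$ are defined.

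Let $K^*=\prod_{i\in\NN}K_i/\UU\subseteq K^{**}$ be an embedding of ultraproducts of members of $\mathcal C$ which respects the constants, with $\UU$ nonprincipal. A \emph{prime} of $K^*$ is a family $\pp=(\pp_i)$ of primes of the $K_i$, and $K^*_\pp$ is the ultraproduct of the completions. The extension $K^*_\pp/K^*$ is separable, since each $K_{i,\pp_i}/K_i$ is. We define primes $\qq$ of $K^{**}$ and the fields $K^{**}_\qq$ in the same way.

If $\qq$ is finite, the ultraproduct of the valuation rings is a henselian valuation ring of $K^{**}_\qq$. If $\qq$ is real, so is the convex hull of $\ZZ$. In both cases write $\mm_\qq$ for the maximal ideal. We use Hensel's Lemma in the following form:
\begin{equation}\label{eq:hensel}
1+S+c_2S^2+\cdots+c_eS^e\text{ has an integral root if all $c_j$ lie in the maximal ideal.}
\end{equation}

\subsection{Controlled primes}
Call $H\subseteq K_i$ a \emph{neighborhood of $0$} if there are $\epsilon>0$ and a finite set $\Delta$ of primes such that $H$ contains every $h$ with $|h|_\pp<\epsilon$ for all $\pp\in\Delta$.

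\begin{defn}
A finite or real prime $\qq$ of $K^{**}$ is \emph{controlled} if there are neighborhoods $H_i\subseteq K_i$ of $0$ with $\prod H_i/\UU\subseteq\mm_\qq$.
\end{defn}

Every real prime is controlled. Indeed, let $H_i$ consist of the elements of absolute value less than $1/i$ at all real primes of $K_i$. If $h\in\prod H_i/\UU$ and $s\in\NN$, then $1-s^2h^2$ is a sum of four squares in $K^*$ by Siegel's theorem. So $h$ is infinitesimal at $\qq$.

\begin{prop}\label{prop:transfer}
Let $W$ be a scheme of finite type over $K^*$ with $W(K^*_\pp)\neq\emptyset$ for every prime $\pp$ of $K^*$. Then $W(K^{**}_\qq)\neq\emptyset$ for every controlled prime $\qq$ of $K^{**}$.
\end{prop}
\begin{proof}
There are finitely many nonempty $K^*$-schemes
\[
W_\nu=\{(\vec u,t): g_\nu(\vec u,t)=0,\ h_\nu(\vec u,t)\neq0\},\qquad \partial g_\nu/\partial t\text{ divides }h_\nu,
\]
with morphisms to $W$ which are jointly surjective on points over every separable extension of $K^*$. To see this, we may assume by Noetherian induction that $W$ is integral and regular. Points with separable residue field then lie in the smooth locus. If this locus is nonempty, it has a dense open subset of the displayed form.

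Fix $\nu$, drop it from the notation, and set $\eta:=g/(\partial g/\partial t)$. Taylor expansion gives
\begin{align*}
g(\vec u,t+\eta S)&=g(\vec u,t)\,(1+S+c_2S^2+c_3S^3+\cdots),\\
h(\vec u,t+\eta S)&=h(\vec u,t)\,(1+c_1'S+c_2'S^2+\cdots).
\end{align*}
The rational functions $c_j,c_j'$ are regular where $h\neq0$ and vanish on $W_\nu$. Let $C_\nu$ be the finite set consisting of them and $0$. Suppose $w$ is a $K^*$-point with $h_\nu(w)\neq0$ and $c(w)\in\mm_\qq$ for all $c\in C_\nu$. Then $W_\nu(K^{**}_\qq)\neq\emptyset$ by \eqref{eq:hensel}. It remains to find such $\nu$ and $w$.

Let $H_i$ be neighborhoods which control $\qq$, with sets of primes $\Delta_i$. By hypothesis, for almost all $i$, every completion of $K_i$ has a point on the $i$th component of some $W_\nu$. For each $\pp\in\Delta_i$ choose points $w_{\nu,\pp}$ over $K_{i,\pp}$, one for each $\nu$, with $h_\nu\neq0$ and with at least one of them on its $W_\nu$. For any choice of $c_\nu\in C_\nu$, the continuous function $\prod_\nu c_\nu(w_\nu)$ vanishes at $(w_{\nu,\pp})_\nu$. By weak approximation there are $K_i$-points at which $h_\nu\neq0$ and all these products lie in $H_i$. We obtain $K^*$-points $w_\nu$ at which all the products lie in $\mm_\qq$. A product of elements outside $\mm_\qq$ lies outside $\mm_\qq$. So for some $\nu$ we have $c(w_\nu)\in\mm_\qq$ for all $c\in C_\nu$.
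\end{proof}

\subsection{Perturbing splitting fields}
Let $A$ be a central simple algebra over a field $F$, and let $f\in F[T]$ be monic of degree at least $2$. Define
\[
H(A,f):=\{h\in F: f+hT\text{ is separable and }F[T]/(f+hT)\text{ splits }A\}.
\]

\begin{lem}\label{lem:perturb}
Let $F$ be a global field or a $p$-adic function field, and let $A$ be a central division algebra over $F$ of degree $e\geq2$. There is a monic irreducible $f$ of degree $e$ with the following property.
\begin{enumerate}[(a)]
\item If $F$ is global, $H(A,f)$ is a neighborhood of $0$.
\item If $F$ is a $p$-adic function field, there are a Dedekind domain $R$ with fraction field $F$ and an element $\delta\in F^\times$ such that each $h\in R$ satisfies $p^s\delta h\in H(A,f)$ for some $s\in\NN$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega$ be the set of primes at which $A$ does not split. It is nonempty by Theorem~\ref{thm:facts}(4). Let $f$ be the minimal polynomial of a generator of a separable maximal subfield $F'$ of $A$. By Theorem~\ref{thm:facts}(4) again, $h\in H(A,f)$ as soon as $f$ and $f+hT$ define isomorphic $F_\pp$-algebras for all $\pp\in\Omega$. In case (a) the set $\Omega$ is finite, so Krasner's Lemma finishes the proof.

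In case (b) the set $\Omega$ may be infinite. We first find a prime $\pp_0\notin\Omega$. Let $X'\to X$ be the cover of curves given by $F'/F$. Choose a finite extension $\kappa/\QQ_p$ with $X'(\kappa)\neq\emptyset$, and a nonconstant $u\in F$. The values of $u$ on $X'(\kappa)$ contain a nonempty open subset of $\kappa$, hence infinitely many generators of $\kappa/\QQ_p$. So some closed point of $X'$ is unramified over $X$ and has the same residue field as its image $\pp_0$. Then $F'$ embeds in $F_{\pp_0}$, and $\pp_0\notin\Omega$. Let $R$ be the ring of functions regular away from $\pp_0$.

For a prime $\pp$, let $v_\pp$ be the composite of the discrete valuation of $F_\pp$ with the $p$-adic valuation of its residue field. It is henselian. We claim that
\begin{equation}\label{eq:bounded}
\text{for each $h\in R$ there is $s\in\NN$ with $v_\pp(p^sh)>0$ for all $\pp\in\Omega$.}
\end{equation}
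Otherwise choose $\pp_s\in\Omega$ with $v_{\pp_s}(p^sh)\leq0$ for $s\geq1$. Let $\Phi$ be a nonprincipal ultraproduct of the valued fields $(F_{\pp_s},v_{\pp_s})$, with valuation ring $V$. Then $V[1/p]$ is a henselian valuation ring containing the constants of $F$ but not $h$. Its intersection with $F$ is therefore the local ring of $\pp_0$. So $\Phi$ contains the henselization of $F$ at $\pp_0$, which splits $A$ because the completion does. Hence almost all $F_{\pp_s}$ split $A$, a contradiction.

By rescaling the generator of $F'$ and using \eqref{eq:bounded}, we may assume that $f$ has $v_\pp$-integral coefficients for all $\pp\in\Omega$. Let $\delta$ be the square of its discriminant. Given $h\in R$, take $s$ as in \eqref{eq:bounded} and set $f_1:=f+p^s\delta hT$. Let $\pp\in\Omega$, and let $\theta$ be a root of $f$ in an algebraic closure of $F_\pp$. Then
\[
v_\pp(f_1(\theta))>2v_\pp(f'(\theta))=2v_\pp(f_1'(\theta)).
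\]
So $f_1$ has a unique root $\theta_1$ with $v_\pp(\theta_1-\theta)>v_\pp(f'(\theta))$. The map $\theta\mapsto\theta_1$ is Galois equivariant. It is injective, because $f'(\theta)$ is divisible by the difference between $\theta$ and any other root of $f$. Thus $f$ and $f_1$ define isomorphic $F_\pp$-algebras.
\end{proof}

We also need the well-known fact that the constants are diophantine.

\begin{lem}\label{lem:constants}
Let $K$ be the function field of a geometrically integral curve over a local field $k$ of characteristic $0$. Then $k$ is defined in $K$ by an existential formula without parameters.
\end{lem}
\begin{proof}
Choose $N$ so that the curve $y^2=1+x^N$ has larger genus than $K$. All of its $K$-points are then constant. Every sufficiently small element of $k$ is the $x$-coordinate of such a point, so $k$ is the set of quotients of these $x$-coordinates.
\end{proof}

\begin{prop}\label{prop:key}
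Let $\qq$ be a finite prime of $K^{**}$ which is not controlled. In the $p$-adic case, assume that its valuation is nontrivial on $K^*$. Let $E'$ be a finite separable extension of $K^{**}_\qq$, and let $F\subseteq E'$ be a finite separable extension of $K^*$. Then the map $\Br(F)\to\Br(E')$ is zero.
\end{prop}
\begin{proof}
Write $v$, $\OO$ and $\mm$ for the valuation of $E'$, its ring and its maximal ideal. Suppose that a central division algebra $A$ over $F$ does not split over $E'$. Then $v$ is nontrivial on $F$ in the global case too. Otherwise $A$ would give an Azumaya algebra over $\OO$, and such algebras split because $E'$ is an ultraproduct of local fields.

Write $F$ and $A$ as ultraproducts of finite extensions $F_i/K_i$ and division algebras $A_i$. Choose $f_i$ as in Lemma~\ref{lem:perturb}, and let $f=\sum c_jT^j\in F[T]$ be the resulting polynomial. Note that $c_0\neq0$, and that $H:=H(A,f)$ is the ultraproduct of the sets $H(A_i,f_i)$.

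For $h\in H$, the polynomial $f+hT$ has no root in $E'$. If $y:=c_1+h\neq0$, substituting $T=c_0S/y$ turns it into
\[
c_0\Bigl(1+S+\sum_{j\geq2}c_jc_0^{j-1}y^{-j}S^j\Bigr).
\]
By \eqref{eq:hensel}, we get $jv(y)\geq v(c_jc_0^{j-1})$ for some $j\geq2$. So in all cases $v(h)$ is at least the minimum of $0$, $v(c_1)$ and the $v(c_jc_0^{j-1})$. Since $v$ is nontrivial on $F$, there is $b\in F^\times$ with $bH\subseteq\mm$.

It suffices to show that $\mm$ contains an ultraproduct of neighborhoods of $0$ in the $F_i$. Intersecting these with the $K_i$ then shows that $\qq$ is controlled, a contradiction. In the global case, $bH$ is such an ultraproduct.

In the $p$-adic case, let $R$ and $\delta$ be the ultraproducts of the $R_i$ and $\delta_i$ of Lemma~\ref{lem:perturb}(b). By Lemma~\ref{lem:constants}, any element $(p^{s_i})$ of $K^*$ is sent into the ultrapower of $k$ in $K^{**}$, so it is a unit of $\OO$. Hence $b\delta R\subseteq\mm$. Let $\OO'$ be the subring of $E'$ generated by $\OO$ and $R$. It is a valuation ring, and its maximal ideal $\mm'$ lies in $\mm$. As $R$ is a ring, $b\delta\OO'\subseteq\mm$. Thus $(b\delta)^{-1}\notin\OO'$, that is, $b\delta\in\mm'$. Clearing the denominator of $b\delta$ gives a nonzero $\pi\in R\cap\mm'$, and then
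\[
\pi(1+\pi R)^{-1}R\subseteq\mm'\subseteq\mm.
\]
Finally, $(1+\pi_iR_i)^{-1}R_i$ is the semilocal ring of $R_i$ at the finitely many primes dividing $\pi_i$. So the left side is an ultraproduct of neighborhoods of $0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the two classes $\mathcal C$ of Section~\ref{sec:control}, we show that one existential formula in the constants defines $D_n$ in every member. This proves the theorem. Indeed, inequations and disjunctions are removed as usual, and equations are combined using an anisotropic binary quadratic form, whose coefficients we add to the parameters.

Suppose there is no such formula. Take $K^*\subseteq K^{**}$ and $(x,\vec a)$ as in Lemma~\ref{lem:compact}. Set $L:=K^*[T]/(f_{\vec a})$ and $L_i:=K_i[T]/(f_{\vec a_i})$, and let $z\in L\otimes K^{**}$ have norm $x$.

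\emph{Step 1: the obstruction.} Apply Proposition~\ref{prop:obstruction} to $x_i$ and $L_i$, obtaining $(\xi_{i,\pp})$ and $\Xi_i$. By Definition~\ref{def:base}(ii) and Theorem~\ref{thm:facts}(2), there are a nonzero $r_i\in\ZZ/m$ and a class $\beta_i\in\BB(K_i)$ such that, in $\BB(K_{i,\pp})$,
\begin{equation}\label{eq:beta}
\xi_{i,\pp}\cup x_i-\beta_i=\begin{cases}r_i\omega&\text{if }\pp\in\Sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}
Almost all $r_i$ have the same value $r$. By Lemma~\ref{lem:compare}, together with Lemma~\ref{lem:symbols} when $d=3$, the $\Xi_i$ and $\beta_i$ come from classes $\Xi\in\XX(L)$ and $\beta\in\BB(K^*)$. Define
\[
\gamma:=\cores_{L\otimes K^{**}/K^{**}}(\Xi\cup z)-\beta\in\BB(K^{**}).
\]
We claim that for every prime $\qq$ of $K^{**}$, over the field $E:=K^{**}_\qq$ we have
\begin{equation}\label{eq:claim}
\gamma=\begin{cases}r\omega&\text{if $\omega$ and $\omega'$ are both nonzero over $E$,}\\0&\text{otherwise.}\end{cases}
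\end{equation}
Granting this, in almost every factor of $K^{**}$ the same holds at all primes. The local invariants of the corresponding component of $\gamma$ then add up to $r$ times a generator of $\ZZ/m$. This contradicts Theorem~\ref{thm:facts}(2).

To prove the claim, fix a countable subfield $F_0\subseteq K^*$ over which $L,x,\Xi,\beta,\omega,\omega'$ are defined. Call an $F_0$-algebra $F$ \emph{good} if some $\xi\in\XX(F)$ equals $\Xi$ in $\XX(L\otimes F)$ and satisfies one of the following in $\BB(F)$:
\begin{itemize}
\item $\omega=\omega'$ and $\xi\cup x-\beta=r\omega$;
\item at least one of $\omega,\omega'$ is zero, and $\xi\cup x=\beta$.
\end{itemize}
An algebra over a good algebra is good. If $F\supseteq K^{**}$ is good, the projection formula gives $\gamma=\xi\cup x-\beta$ over $F$. Hence \eqref{eq:claim} holds whenever $E$ is good. In particular it holds at the complex primes.

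\emph{Step 2: controlled primes.} Every field $K^*_\pp$ is good, by \eqref{eq:beta} and Lemma~\ref{lem:compare}. \'Etale cohomology commutes with direct limits of rings, so $K^*_\pp$ contains a good finitely generated $F_0$-algebra. List the good finitely generated $F_0$-algebras up to isomorphism as $R_1,R_2,\ldots$. That a field receives an $F_0$-homomorphism from $R_j$ is a first-order statement with parameters in $F_0$.

There is $s$ such that every $K^*_\pp$ receives a homomorphism from one of $R_1,\ldots,R_s$. Otherwise, for each $i$ let $s_i\leq i$ be maximal such that some completion $K_{i,\pp_i}$ fails the first $s_i$ of these statements. Then $s_i\to\infty$ along $\UU$, and the prime $(\pp_i)$ gives a field which is not good.

Now apply Proposition~\ref{prop:transfer} to the spectrum of $(R_1\times\cdots\times R_s)\otimes_{F_0}K^*$. It shows that $E$ is good if $\qq$ is controlled. So from now on $\qq$ is finite and not controlled.

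\emph{Step 3: the remaining primes in the global case.} By Proposition~\ref{prop:key}, $\omega=0$ over $E$. So we must show $\gamma=0$ over $E$. By Definition~\ref{def:base}(iii) and the assumption on the characteristic, $m$ is a unit at $\qq$.

Let $N/K^*$ be a finite Galois extension containing $\mu_m$ such that $L\otimes N\simeq N^n$ and $\Xi=0$ over $L\otimes N$. Fix a prime $\ell\mid m$. Let $C$ be a Sylow $\ell$-subgroup of $\Gal(NE/E)\subseteq\Gal(N/K^*)$, and set $F:=N^C$ and $E':=FE$. Then $\mu_\ell\subseteq F$, and $[E':E]$ is prime to $\ell$.

The field $E'$ is an ultraproduct of local fields which contain $\mu_\ell$ and have residue characteristic different from $\ell$. Thus $E'^\times/E'^{\times\ell}$ has order $\ell^2$, and the Hilbert symbol on it is nontrivial. If $C$ were not cyclic, it would have a quotient $(\ZZ/\ell)^2$. By Kummer theory $F^\times$ would then surject onto $E'^\times/E'^{\times\ell}$, so some symbol algebra over $F$ would not split over $E'$. This contradicts Proposition~\ref{prop:key}. Hence $C=\langle\sigma\rangle$ is cyclic.

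Write $L\otimes F=\prod_jM_j$, where $M_j$ is the subfield of $N$ of degree $n_j$ over $F$. The restriction of $\Xi$ to $M_j$ is a character $\chi_j$ of $\Gal(N/M_j)=\langle\sigma^{n_j}\rangle$. By the Chebotarev density theorem, for almost all $i$ the component $F_i$ of $F$ has a prime with decomposition group $C$. Let $\pp$ be the prime of $K_i$ below it, and let $c\in\ZZ/m$ be the value of $\xi_{i,\pp}$ on a lift of $\sigma$ to the local Galois group. Since $\xi_{i,\pp}$ restricts to $\Xi_i$, for almost all $i$ we get
\[
\chi_j(\sigma^{n_j})=n_jc\quad\text{for every }j.
\]
In particular $|C|c=0$. So $\sigma\mapsto c$ defines $\xi\in\XX(F)$ with $\xi=\Xi$ over $L\otimes F$. Over $E'$ we have $\gamma=\xi\cup x-\beta$. This class comes from $\Br(F)$, so it vanishes by Proposition~\ref{prop:key}. Thus the order of $\gamma$ over $E$ is prime to $\ell$. As $\ell\mid m$ was arbitrary, $\gamma=0$ over $E$.

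\emph{Step 4: the remaining primes in the $p$-adic case.} Suppose first that the valuation of $E$ is nontrivial on $K^*$. By Proposition~\ref{prop:key}, the Brauer class $\Xi$ vanishes over $L\otimes E$. By the same proposition and Lemma~\ref{lem:symbols}, $\beta$ and $\omega$ vanish over $E$. So $E$ is good, with $\xi=0$.

Now suppose the valuation is trivial on $K^*$. As $E$ is henselian of residue characteristic $0$, there is a field $\kappa$ with $K^*\subseteq\kappa\subseteq E$ which maps isomorphically onto the residue field. We show that $\kappa$ is good. It is an ultraproduct of finite extensions of $\QQ_p$. So Lemma~\ref{lem:compare} gives $\BB(\kappa)=0$ and $\XX(\kappa)\simeq\ZZ/m$, and shows that corestriction to $\XX(\kappa)$ from any finite extension is bijective. It only remains to find $\xi$.

Choose a finite extension $F\subseteq\kappa$ of $K^*$ such that $L\otimes F=\prod_jM_j$ with each $M_j\otimes_F\kappa$ a field. Set $n_j:=[M_j:F]$ and $\alpha_j:=\cores_{M_j/F}(\Xi)\in\Br(F)[m]$. Over a completion of $F_i$ above $\pp$, the $i$th component of $\alpha_j$ equals $n_j\xi_{i,\pp}$. By Theorem~\ref{thm:facts}(4) and Lemma~\ref{lem:compare}, it follows that for integers $e_j$,
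\[
\textstyle\sum_je_jn_j\equiv0\pmod m\quad\Longrightarrow\quad\sum_je_j\alpha_j=0.
\]
Every subgroup of a finite power of $\ZZ/m$ is its own double annihilator. So there is $\xi\in\XX(\kappa)\simeq\ZZ/m$ with $\alpha_j=n_j\xi$ over $\kappa$ for all $j$. Over $M_j\otimes_F\kappa$, the classes $\xi$ and $\Xi$ have the same corestriction to $\kappa$, so they are equal. Thus $\kappa$ is good, and so is $E$. This proves \eqref{eq:claim}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Fix a base pair for $K_0$, and let $K_1/K_0$ be a finite Galois subextension of $K$. Its degree and all its local degrees are prime to $m=n^2$, so the pair remains a base pair for $K_1$. Hence one existential formula with parameters in $K_0$ defines $D_n(K_1)$ for all such $K_1$. If $x\in K_1^\times$ becomes a norm over a finite extension $K_2\subseteq K$, then $x^{[K_2:K_1]}$ and $x^n$ are norms over $K_1$, and so is $x$. Therefore $D_n(K)=\bigcup D_n(K_1)$, and the same formula defines $D_n(K)$.
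\end{proof}

\section{Function fields over local fields}

We now prove Theorem~\ref{thm:sharp}. Enlarging $k$, we assume that it is algebraically closed in $K$. Write $K=k(X)$ with $X$ smooth, affine and geometrically integral.

\subsection{Transcendence degree at most one}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
If $K=k$, there are finitely many \'etale algebras $L$ of degree $n$, and each norm group has finite index. So $D_n(K)$ is a finite union of sets given by diophantine conditions of the form $K[T]/(f_{\vec a})\simeq L$ and $x\in cN_{L/K}(L^\times)$.

Let $X$ be a curve. If $k=\CC$, then $D_n(K)$ is empty by Tsen's theorem. By Theorem~\ref{thm:main}(b), only $k=\RR$ remains. In this case a torsor under a $K$-torus is trivial if it is trivial over every real closure of $K$ \cite{Sch}. So $x$ is not a norm of the \'etale algebra $L=K[T]/(f_{\vec a})$ if and only if there is an ordering of $K$ for which $x<0$ and $f_{\vec a}$ has no root in the real closure. Call such an ordering \emph{bad}.

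Let $t_j$ be affine coordinates on $X$. For $P\in X(\RR)$ and $\epsilon\in\RR^\times$, set $g:=\epsilon^2-\sum(t_j-t_j(P))^2$. We claim that a bad ordering exists if and only if, for some $P$ and $\epsilon$, the element $-x$ is a sum of two squares in $K[S]/(S^2-g)$ and $-1$ is a sum of two squares in $L[S]/(S^2-g)$. This condition is diophantine by Lemma~\ref{lem:constants}.

If the condition holds, every ordering with $g>0$ is bad, and there is one because $g(P)>0$. Conversely, by Sturm's theorem, badness depends only on the signs of finitely many elements of $K^\times$. So if a bad ordering exists, the Artin--Lang theorem gives $P$ and $\epsilon$ such that every ordering with $g>0$ is bad. Then $-x$ and $-1$ are sums of squares in the two algebras, and two squares suffice by Witt's theorem.
\end{proof}

\subsection{Transcendence degree at least two}
We will contradict the following lemma.

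\begin{lem}\label{lem:open}
If $D\subseteq K$ is diophantine over $K$, then $D\cap k$ is the union of an open subset of $k$ and a countable set.
\end{lem}
\begin{proof}
Write the witnesses as quotients of elements of $k[X]$. For each bound on the degrees of these elements, the defining equation becomes a system of equations and inequations over $k$. So $D\cap k$ is a countable union of images of $k$-points under morphisms of $k$-varieties $V\to\mathbb A^1$. Stratifying $V$, we may assume that each morphism is smooth or constant. The image is then open or finite.
\end{proof}

For $\lambda\neq0,4/27$, consider the elliptic curve and the function
\[
E_\lambda:\ y^2=\lambda s^3+(s+1)^2,\qquad g_\lambda:=\lambda(y-s-1).
\]
The point $P_\lambda=(0,1)$ has order $3$. The divisor of $g_\lambda$ is $3(P_\lambda)-3(O)$, and $(s/y)^3g_\lambda$ has value $1$ at $O$. Every elliptic curve over $k$ with $j\neq0$, together with a $k$-point of order $3$, is isomorphic to some $(E_\lambda,P_\lambda)$. This follows by rescaling the normal form $y^2=x^3+(ax+b)^2$.

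\begin{lem}\label{lem:isogenous}
There is $\lambda_0\in k$ with the following property. Let $Z$ be the set of $\lambda\in k$ for which some $k$-isogeny $E_{\lambda_0}\to E_\lambda$ sends $P_{\lambda_0}$ to $P_\lambda$. Then the closure of $Z$ in $k$ is uncountable.
\end{lem}
\begin{proof}
We may assume $k=\RR$ or $k=\QQ_p$. Let $(E_{\lambda_0},P_{\lambda_0})$ be the curve $y^2+axy+y=x^3$ with the point $(0,0)$. Here $a\in k$ is transcendental over $\QQ$, and $a^3-27\in\ZZ_p^\times$ if $k=\QQ_p$. This curve has no complex multiplication, and it has good reduction if $k=\QQ_p$.

Let $J$ be the set of $j$-invariants of its quotients by $k$-isogenies of degree prime to $3$. Then $J\subseteq\{j(E_\lambda):\lambda\in Z\}$. We show that $J$ has no isolated point. Its closure is then uncountable, and so is that of $Z$, because $\lambda\mapsto j(E_\lambda)$ is continuous on the compact space $\mathbb P^1(k)$. Let $E$ be one of these quotients.

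If $k=\RR$, then $E\simeq\CC^\times/q^\ZZ$ over $\RR$, with $q$ real and $0<|q|<1$ \cite[Section V.2]{Sil}. For positive integers $b,c$ prime to $6$, the map $z\mapsto z^b$ is a real isogeny of degree $bc$ onto the curve with parameter $q^{b/c}$. Now let $b/c\to1$ with $b\neq c$.

If $k=\QQ_p$, let $\mathcal E/\ZZ_p$ be the smooth model of $E$ and let $\phi$ be the Frobenius endomorphism of its reduction. Since $\deg\phi=p$, the field $\QQ(\phi)$ is imaginary quadratic. Fix $N$. For all large $e$, the endomorphism $p^e\phi$ lifts to $\mathcal E\otimes\ZZ/p^N$ by Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Kat}. Hence so does $\theta:=1+3p^e\phi$. Choose such an $e$ for which $\theta/\bar\theta$ is not a root of unity.

The degree of $\theta$ is $1$ modulo $3p$. So the kernel of its lift is \'etale, and extends to a finite \'etale subgroup $C\subseteq\mathcal E$. The curves $\mathcal E/C$ and $\mathcal E$ are isomorphic modulo $p^N$, so $j(E/C)\equiv j(E)\pmod{p^N}$. If $j(E/C)=j(E)$, then $C=E[b]$ for an integer $b$, as $E$ has no complex multiplication. Then $\theta$ would be $b$ times an automorphism, contrary to the choice of $e$.
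\end{proof}

Fix $\lambda_0$ and $Z$ as in the lemma, and write $E_0:=E_{\lambda_0}$. Give $E':=E_0/\langle P_{\lambda_0}\rangle$ an equation $y'^2=(\text{cubic in }t)$. Then $k(E_0)/k(t)$ is Galois with group $S_3$. Let $\chi\in H^1(k(E'),\ZZ/3)$ be the class of the cover $E_0\to E'$, and set
\[
\alpha_\lambda:=\chi\cup g_\lambda\in\Br(k(s,t,y,y')).
\]
Changing the sign of $y'$ negates $\chi$. Changing the sign of $y$ replaces $g_\lambda$ by $(-\lambda s)^3/g_\lambda$. So each of these changes negates $\alpha_\lambda$.

\begin{lem}\label{lem:alpha}
We have $\alpha_\lambda=0$ for all $\lambda\in Z$. If $\dim X\geq2$, there is a $k$-embedding $k(s,t)\subseteq K$ such that $\alpha_\lambda\neq0$ over $\bar k(X)(y,y')$ for all but countably many $\lambda\in k$.
\end{lem}
\begin{proof}
Let $\lambda\in Z$, and view the isogeny as a point $Q\in E_\lambda(k(E_0))$. Its conjugates over $k(E')$ are the points $Q+jP_\lambda$. Let $z$ be the function on $E_\lambda$, defined over $k(E_0)$, with divisor $(Q)-(Q+P_\lambda)+(P_\lambda)-(O)$ and such that $(s/y)z$ has value $1$ at $O$. Its norm down to $k(E_\lambda\times E')$ has the same divisor and leading term as $g_\lambda$. So $g_\lambda$ is a norm, and $\alpha_\lambda=0$.

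For the second assertion, shrink $X$ and choose a smooth morphism $(s,t):X\to\mathbb A^2$. After translating $s$, the divisor $s=-1$ is nonempty. Let $Y$ be one of its components over $\bar k$. Then $s+1$ has order $1$ along $Y$, and $t$ is nonconstant on $Y$. Let $\Phi$ be the algebraic closure of $\bar k(t)$ in $\bar k(Y)$. After translating $t$, the extensions $\Phi$ and $\bar k(E_0)$ of $\bar k(t)$ have no finite branch point in common. Their intersection is then $\bar k(t)$, so $\bar k(Y)$ and $\bar k(E_0)$ are linearly disjoint over $\bar k(t)$.

Let $k_0\subseteq\bar k$ be a countable algebraically closed field over which all these data are defined. For any algebraically closed $k_1\supseteq k_0$, the class $\chi\cup(s+1)$ is nonzero over $k_1(X)(y')$, because its residue at the divisor above $Y$ is nonzero.

Now let $\lambda\in k\setminus k_0$. Choose a valuation of $\bar k$ which is trivial on $k_0$ and positive on $\lambda$, and let $k_1$ be its residue field. Take its Gauss extension to $\bar k(X)(y')$, whose residue field is $k_1(X)(y')$. In the henselization, $\lambda s^3+(s+1)^2$ has a square root $y$ with residue $-(s+1)$. Then $g_\lambda/\lambda$ is a unit with residue $-2(s+1)$. The cubic extension given by $\chi$ has residue degree $3$, and constants are cubes. So if $g_\lambda$ were a norm of this extension, $s+1$ would be a norm of the residue extension. We have just seen that it is not.
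\end{proof}

\begin{lem}\label{lem:albert}
There are an element $x_\lambda\in k(s,t)^\times$ and a separable monic cubic $f_\lambda$ over $k(s,t)$, depending rationally on $\lambda$, with the following property for all but finitely many $\lambda\in k$. For every field $\Phi\supseteq k(s,t)$, the element $x_\lambda$ is a norm of $\Phi[T]/(f_\lambda)$ if and only if $\alpha_\lambda=0$ over $\Phi(y,y')$.
\end{lem}
\begin{proof}
First let $\lambda$ be an indeterminate. Set $F:=k(\lambda,s,t)$, $F':=F(yy')$ and $F'':=F(y,y')$. The class $\alpha=\alpha_\lambda\in\Br(F'')$ is nonzero, since infinitely many of its specializations are. Let $\alpha':=\cores_{F''/F'}(\alpha)$. Because each sign change negates $\alpha$, the class $\alpha'$ restricts to $2\alpha$ over $F''$, and $\cores_{F'/F}(\alpha')=0$. So $\alpha'$ is the class of a division algebra of degree $3$, which has an involution of the second kind over $F$ \cite[Theorem 3.1]{KMRT}. By a theorem of Albert (see \cite{HK}), such an algebra has a maximal subfield $M$ which is Galois over $F$ with group $S_3$.

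Write $\alpha'=\psi\cup u$, where $\psi$ is a character of $\Gal(M/F')$ and $u\in F'^\times$. The nontrivial automorphism of $F'/F$ negates both $\alpha'$ and $\psi$. Hence $x:=N_{F'/F}(u)$ satisfies $\psi\cup x=2\alpha'$, and so $\psi\cup x=\alpha$ over $F''$. Let $f$ define a cubic subfield of $M/F$. Then $F''[T]/(f)$ is the cyclic extension given by $\psi$.

These identities specialize at all but finitely many $\lambda\in k$. For such $\lambda$, the element $x_\lambda$ is a norm of $\Phi(y,y')[T]/(f_\lambda)$ if and only if $\alpha_\lambda=0$ over $\Phi(y,y')$. Finally, $[\Phi(y,y'):\Phi]$ is prime to $3$, so $x_\lambda$ is a norm over $\Phi(y,y')$ if and only if it is a norm over $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Embed $k(s,t)$ in $K$ as in Lemma~\ref{lem:alpha}. By Lemmas~\ref{lem:alpha} and~\ref{lem:albert}, $x_\lambda$ is a norm of $K[T]/(f_\lambda)$ for all but finitely many $\lambda\in Z$. On the other hand, for all but countably many $\lambda\in k$ it is not a norm even over $\bar k(X)$. For the latter $\lambda$, the cubic $f_\lambda$ is irreducible over $\bar k(X)$. Geometric irreducibility is a constructible condition, so $f_\lambda$ is irreducible over $K$ for all but finitely many $\lambda\in k$.

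Suppose that a diophantine set agrees with $D_3(K)$ on the pairs whose cubic is irreducible. Pull it back along $\lambda\mapsto(x_\lambda,f_\lambda)$ and remove finitely many points. We obtain a diophantine set $D\subseteq K$ such that $D\cap Z=\emptyset$ and $k\setminus D$ is countable. By Lemma~\ref{lem:open}, $D$ contains an open subset $U$ of $k$ with countable complement. Then $k\setminus U$ is a countable closed set containing $Z$. This contradicts Lemma~\ref{lem:isogenous}.
\end{proof}

\end{document}
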